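\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Isometric embeddings into $S_p$]{Isometric embeddings of $\ell_q^m$ and $S_q^m$ into $S_p$: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p,q\leq\infty$ and $2\leq m<\infty$, we show that the complex spaces $\ell_q^m$ and $S_q^m$ embed isometrically into the Schatten class $S_p$ over $\ell_2$ if and only if $q=p$, $q=2$ or $p<q<2$. For $p=\infty$ we prove more: if $1\leq q<\infty$ and $q\neq2$, an isometric copy of $\ell_q^m$ in $B(\ell_2)$ contains no nonzero compact operator. This completes the answer to a question of Misra. We also determine the balls $\sum_j|z_j|^{p_j}<1$ whose norms embed isometrically into the compact operators, which in dimension two proves a conjecture of Ray. The results on compact operators rest on analytic continuation of the unit sphere. The embeddings for $p<q<2$ are obtained by cutting a stable Poisson series into smooth pieces, each of which is an exact countable sum of $p$-th powers of Schatten norms.
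\end{abstract}

\maketitle

\section{Introduction and main results}
In this article, we decide for which exponents the spaces $\ell_q^m$ and $S_q^m$ admit a linear isometry into $S_p$. Here $S_p$ is the Schatten class over $\ell_2$, and $S_\infty$ is the space of compact operators. Scalars are complex throughout. The commutative theory offers two opposite models. For $m\geq2$ and $1\leq p\neq q\leq\infty$, an isometry $\ell_q^m\to\ell_p^n$ can exist only when $q=2$ and $p$ is an even integer \cite{LYV93,LYS04}. On the other hand, stable random variables embed $L_q$ isometrically into $L_p$ whenever $p<q\leq2$ \cite{BDK66}.

The case $p=\infty$ arose in operator space theory. Gupta and Reza \cite{GUR18} proved that $\ell_1^2$ is not isometric to a space of matrices, and Misra asked whether $\ell_q^m$ can embed isometrically into $S_\infty$ for some $1\leq q<\infty$, $q\neq2$ (see \cite{RA20}). Ray \cite{RA20} gave a negative answer for $q=1$ and for $q>2$. In the latter case he showed that an isometry $\ell_q^2\to B(\ell_2)$ sends neither basis vector to a compact operator. He also considered the norm on $\C^2$ with unit ball $B_{p,q}=\{|z_1|^p+|z_2|^q<1\}$, excluded an embedding into $S_\infty$ for $p,q>2$, and conjectured that one exists only for $(p,q)=(2,2),(1,2),(2,1)$.

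Later work has produced many further obstructions. By the results of Chattopadhyay, Hong, Pal, Pradhan and Ray \cite{CHPPR22,CHPR23}, completed by Xu, Zhang and Liu \cite{XZL26}, the space $\ell_q^2$ embeds into a \emph{finite dimensional} $S_p^n$ only if $q=p$ or $q=2$. For the target $S_p$ with $p<\infty$ and $q\neq p$, the ranges $q<\min(p,2)$ and $q>2$ are excluded by the arguments in \cite{CHPPR22,CPS26,XZL26}; those in \cite{CPS26} use a theorem of Hein\"avaara \cite{HE25}. The survey of Chattopadhyay, Pradhan and Skripka \cite{CPS26} also shows that the \emph{infinite dimensional} space $S_q$ does not embed into $S_p$ for $p,q\geq1$ and $q\notin\{p,2\}$. That argument is isomorphic, and it says nothing about $S_q^m$. To our knowledge, two ranges have remained open for a finite dimensional source and the target $S_p$: the range $1<q<2$, $p=\infty$ of Misra's question, and the range $0<p<q<2$. We settle both, and the answers are different.

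Our first theorem extends \cite[Theorems 1.1 and 1.2]{RA20} to all exponents and to all vectors.
\begin{thm}\label{nocompact}
Let $1\leq q<\infty$, $q\neq2$ and $m\geq2$. Let $X$ be $\ell_q^m$ or $S_q^m$, and let $\Phi:X\to B(\ell_2)$ be a linear isometry. Then $\Phi(X)\cap S_\infty=\{0\}$.
\end{thm}
The case $n=2$ of the next theorem is Ray's conjecture.
\begin{thm}\label{ellipsoid}
Let $n\geq2$ and $1\leq p_1,\dots,p_n<\infty$. Give $\C^n$ the norm whose open unit ball is $\{z:\sum_j|z_j|^{p_j}<1\}$. This space embeds isometrically into $S_\infty$ if and only if every $p_j$ belongs to $\{1,2\}$ and at most one of them equals $1$. In that case it embeds into $S_\infty^n$.
\end{thm}
For general $p$, the classification is the following.
\begin{thm}\label{class}
Let $0<p,q\leq\infty$ and $2\leq m<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $S_q^m$ embeds isometrically into $S_p$.
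\item[(ii)] $\ell_q^m$ embeds isometrically into $S_p$.
\item[(iii)] $q=p$, or $q=2$, or $p<q<2$.
\end{enumerate}
\end{thm}
For example, $S_{3/2}^m$ is isometric to a subspace of the trace class for every $m$, although it embeds into no $S_1^n$ when $m\geq2$. The existence part is a special case of a more general result.
\begin{thm}\label{positive}
Let $0<p<q<2$, let $m\in\mathbb N$, and let $\mu$ be any measure. Every finite dimensional subspace of $L_q(\mu;S_q^m)$ embeds isometrically into $S_p$. The range can be taken to consist of block diagonal operators with finite blocks.
\end{thm}
In particular, this applies to every finite dimensional subspace of $L_q$. The phenomenon disappears for $m=\infty$.
\begin{thm}\label{infinite}
Let $0<p,q\leq\infty$. Then $S_q$ embeds isometrically into $S_p$ if and only if $q=p$ or $q=2$.
\end{thm}
Theorem \ref{infinite} completes the answer to \cite[Problem 1.1(3)]{CPS26} for infinite dimensional Hilbert spaces. Only its case $p<1$, $p<q<2$ is new.

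For Theorems \ref{nocompact} and \ref{ellipsoid}, we continue an arc of the unit sphere analytically around a coordinate axis and arrive at a nonreal point in the spectrum of a self-adjoint operator. The analyticity of the joint spectrum of compact operators, which lies behind this, was studied in \cite{SYZ11}. The proof of Theorem \ref{positive} begins with a Poisson series of tensor independent copies. This is modelled on Junge's embedding \cite{JU00} of $S_q$, $1<q<2$, into the predual of a von Neumann algebra. Such a series only places the norm in the closure of the norms induced from $S_p$, and our main task is to remove the closure. In doing so we use two older devices: perturbation of the Euclidean norm by spherical harmonics, as in Schneider \cite{SC75} and Koldobsky \cite{KO94}, and expansion of a positive function into a series of positive kernels, as done for the Poisson kernel by Bonsall and Walsh \cite{BW89}.

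Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{lemmas} contains the lemmas, and the theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}
\subsection{Schatten classes and compact operators}
The singular values of a compact operator, or of a rectangular matrix, are denoted by $s_1(A)\geq s_2(A)\geq\cdots$. We write $\|A\|_p^p=\sum_is_i(A)^p$, and $\|A\|$ for the operator norm. The diagonal of $S_q^m$ is a copy of $\ell_q^m$, and a column of $S_p$ is a Hilbert space. Since $\|\cdot\|_p^p$ is subadditive for $p\leq1$ \cite{MC67} and $\|\cdot\|_p$ is a norm for $p\geq1$, the function $\|\cdot\|_p^p$ is uniformly continuous on bounded subsets of $S_p$ for every $0<p<\infty$.

For $A\in B(\ell_2)$ put $\widetilde A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. The map $A\mapsto\widetilde A$ is a real linear isometry and preserves compactness. The operator $\widetilde A$ is self-adjoint with symmetric spectrum, so $\|A\|\in\sigma(\widetilde A)$.

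\begin{thm}[{\cite[Theorem VI.14]{RS80}}]\label{fredholm}
Let $D\subseteq\C$ be open and connected, and let $K$ be a holomorphic function on $D$ whose values are compact operators on a Hilbert space. Then $I-K(\zeta)$ is invertible either for no $\zeta\in D$, or for all $\zeta$ outside a discrete subset of $D$.
\end{thm}
\begin{thm}[\cite{MC67,BCL94}]\label{clarkson}
Let $A,B\in S_p$ and $\Delta=\frac12(\|A+B\|_p^p+\|A-B\|_p^p)$. If $0<p\leq2$, then $\Delta\leq\|A\|_p^p+\|B\|_p^p$. If $2\leq p<\infty$, then $\Delta^{2/p}\leq\|A\|_p^2+(p-1)\|B\|_p^2$.
\end{thm}

\subsection{The cone of Schatten norms}\label{cone}
Fix $0<p<2$ and $d\geq2$. Let $|z|$ be the Euclidean norm on $\C^d$, let $\Sph$ be its unit sphere, and let $du$ be the rotation invariant probability measure on $\Sph$. A function on $\Sph$ is called \emph{circular} if it is invariant under multiplication by unimodular scalars. Let $\cX$ be the Fr\'echet space of real circular $C^\infty$ functions on $\Sph$, with the topology of uniform convergence of all derivatives.

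Let $\cC$ be the set of all finite valued functions on $\Sph$ of the form
\begin{equation}\label{defC}
f(z)=\sum_{k=1}^\infty\|T_kz\|_p^p,
\end{equation}
where each $T_k$ is a linear map from $\C^d$ into a space of finite rectangular matrices. For such an $f$, the map $Tz=\bigoplus_kT_kz$ is linear from $\C^d$ into $S_p$, and $f(z)=\|Tz\|_p^p$. Hence $f$ is continuous, and the series converges uniformly by Dini's theorem. The set $\cC$ is a convex cone. It is stable under unitary changes of variable and under pointwise convergent countable sums. We write $\overline{\cC}$ for its closure in $C(\Sph)$.

\begin{thm}[see \cite{RU98}]\label{cosine}
Let $0<p<2$ and $n\geq2$. The transform $\rho\mapsto\int|x\cdot u|^p\rho(u)\,du$ is a linear homeomorphism of the space of even $C^\infty$ functions on the unit sphere of $\mathbb R^n$ onto itself.
\end{thm}
Indeed, up to a positive constant, it multiplies the spherical harmonics of degree $2k$ by $\prod_{j=0}^{k-1}\frac{p-2j}{p+n+2j}$. These numbers are nonzero and of exact order $k^{-p-n/2}$.

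\subsection{Stable Poisson series}\label{poisson}
For $0<b<1$ and $\kappa_b=\Gamma(1-b)/b$ we have
\begin{equation}\label{power}
\int_0^\infty(1-e^{-st})\,t^{-1-b}\,dt=\kappa_bs^b\qquad(s\geq0).
\end{equation}
Let $t_1>t_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $t^{-1-b}dt$. Let $\lambda_1,\lambda_2,\dots$ be bounded nonnegative i.i.d.\ random variables, independent of the process, and put $Y=\sum_jt_j\lambda_j$. For $0<R\leq\infty$ the event $\{t_1\leq R\}$ has positive probability, and conditioning on it restricts the intensity to $(0,R]$. Campbell's formula \cite{KI93} therefore gives
\begin{equation}\label{campbell}
\E\big(e^{-sY}\,\big|\,t_1\leq R\big)=\exp\Big(-\int_0^R\E\big(1-e^{-st\lambda_1}\big)\,t^{-1-b}\,dt\Big).
\end{equation}
In particular, $W=\sum_jt_j$ satisfies $\E e^{-sW}=\exp(-\kappa_bs^b)$, and $Y$ has the same distribution as $(\E\lambda_1^b)^{1/b}W$. By \eqref{power} with $a$ in place of $b$, we have $\E W^a<\infty$ for $0<a<b$.

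\section{Some lemmas}\label{lemmas}
The first lemma contains the analytic continuation argument.
\begin{lem}\label{monodromy}
Let $1\leq p,q<\infty$, and let $T,S\in B(\ell_2)$ satisfy $\|xT+yS\|=1$ for all $x,y>0$ with $x^p+y^q=1$. Suppose that there are $R\in B(\ell_2)$ and $c\geq0$ such that $c\|R\|<1$ and both $T-R$ and $S+cR$ are compact. Then $p\in\{1,2\}$.
\end{lem}
\begin{proof}
Assume that $p\notin\{1,2\}$, so that $e^{2\pi i/p}$ is not real. For $\operatorname{Re}\zeta<0$ put $x=e^\zeta$ and $y=(1-e^{p\zeta})^{1/q}$, with the principal branch, and define
\[
F(\zeta)=I-x\widetilde T-y\widetilde S,\qquad G(\zeta)=I-(x-cy)\widetilde R.
\]
Both functions are holomorphic, and
\[
G(\zeta)-F(\zeta)=x(\widetilde T-\widetilde R)+y(\widetilde S+c\widetilde R)
\]
is compact.

As $\operatorname{Re}\zeta\to-\infty$, we have $x-cy\to-c$ uniformly in $\operatorname{Im}\zeta$. Hence $G$ is invertible on some half-plane $\operatorname{Re}\zeta<-\Lambda$. On the ray $L=\{-s+2\pi i/p:s>0\}$, the number $y$ is real and $x$ is not. As $\widetilde R$ is self-adjoint, $G$ is invertible on $L$ as well. Thus the half-plane and $L$ lie in the same component $D$ of the open set where $G$ is invertible.

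For real $\zeta<0$ we have $\|xT+yS\|=1$, so $F(\zeta)$ is not invertible. Theorem \ref{fredholm}, applied to $G^{-1}F=I-G^{-1}(G-F)$, shows that $F$ is invertible nowhere on $D$. Let $\zeta\to2\pi i/p$ along $L$. The noninvertible operators form a closed set, so $I-e^{2\pi i/p}\widetilde T$ is not invertible. This is impossible because $\widetilde T$ is self-adjoint.
\end{proof}

The next three lemmas use the notation of Subsection \ref{cone}.
\begin{lem}\label{density}
Let $\rho$ be a strictly positive continuous circular function on $\Sph$. Then the function $z\mapsto\int_\Sph|\langle z,u\rangle|^p\rho(u)\,du$ belongs to $\cC$.
\end{lem}
\begin{proof}
For $v\in\Sph$ and $0<\delta<1$, let $B=P_v+\delta(I-P_v)$, where $P_v$ is the orthogonal projection onto $\C v$. Put
\[
k_\delta(u,v)=c_\delta|B^{-1}u|^{-2d-p}=c_\delta\Big(|\langle u,v\rangle|^2+\frac{1-|\langle u,v\rangle|^2}{\delta^2}\Big)^{-d-p/2},
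\]
with $c_\delta$ chosen so that $\int k_\delta(u,v)\,dv=1$. Evaluate
\[
\int_{\C^d}|\langle z,w\rangle|^pe^{-|B^{-1}w|^2}\,dw
\]
once in polar coordinates and once by the substitution $w=Bw'$. The comparison shows that $\int_\Sph|\langle z,u\rangle|^pk_\delta(u,v)\,du$ is a positive multiple of $|Bz|^p$. This function is in $\cC$, since $Bz$ is a column matrix. It therefore suffices to write $\rho$ as a series in the functions $k_\delta(\cdot,v)$ with nonnegative coefficients.

The set $\{v:1-|\langle u,v\rangle|^2\leq\delta^2\}$ has measure $\delta^{2d-2}$, so $c_\delta=O(\delta^{2-2d})$. Hence, for fixed $\eta>0$, we have $k_\delta(u,v)=O(\delta^{p+2})$ uniformly on $\{1-|\langle u,v\rangle|^2\geq\eta\}$. Since $\rho$ is continuous and circular, $\int k_\delta(\cdot,v)\rho(v)\,dv\to\rho$ uniformly as $\delta\to0$. Passing to Riemann sums and approximating $5\rho/8$, we find a finite nonnegative combination $\rho_1$ of the kernels with $\rho/2\leq\rho_1\leq3\rho/4$. The remainder $\rho-\rho_1$ is again strictly positive, continuous and circular, and it is at most $\rho/2$. Iteration gives the required series.
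\end{proof}

\begin{lem}\label{interior}
The positive constants are interior points of $\cC\cap\cX$ in $\cX$.
\end{lem}
\begin{proof}
Apply Theorem \ref{cosine} in $\mathbb R^{2d}=\C^d$. The transform commutes with rotations, so it restricts to a homeomorphism of $\cX$ onto itself, and it maps positive constants onto positive constants. Therefore every $f\in\cX$ sufficiently near a positive constant has the form
\[
f(z)=\int_\Sph|\operatorname{Re}\langle z,u\rangle|^p\rho(u)\,du
\]
with a strictly positive $\rho\in\cX$. Averaging over $u\mapsto e^{i\theta}u$ replaces $|\operatorname{Re}\langle z,u\rangle|^p$ by a positive multiple of $|\langle z,u\rangle|^p$. Now use Lemma \ref{density}.
\end{proof}

\begin{lem}\label{absorb}
Let $g$ be an interior point of $\cC\cap\cX$ in $\cX$, and let $f\in\overline{\cC}\cap\cX$. Then $f+g\in\cC$.
\end{lem}
\begin{proof}
First, $\cC\cap\cX$ is uniformly dense in $\cC$. Indeed, a partial sum of \eqref{defC} has the form $\|Tz\|_p^p$ for a single matrix valued map $T$. Stacking $Tz$ on top of $\eps z_1I,\dots,\eps z_dI$ shows that
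\[
\Tr\big((Tz)^*Tz+\eps^2|z|^2I\big)^{p/2}
\]
belongs to $\cC$. For $\eps>0$ this function is smooth on $\Sph$, and it tends uniformly to $\|Tz\|_p^p$ as $\eps\to0$. So we can choose $f_n\in\cC\cap\cX$ with $f_n\to f$ uniformly.

Let $\mathcal D$ be the closure of $\cC\cap\cX$ in $\cX$. For a smooth probability density $\varphi$ on the unitary group $U(d)$, put
\[
(\varphi*f)(z)=\int_{U(d)}\varphi(U)f(U^{-1}z)\,dU.
\]
Since $f_n$ is smooth, Riemann sums for $\varphi*f_n$ converge in $\cX$, and so $\varphi*f_n\in\mathcal D$. Since $U(d)$ acts transitively on $\Sph$, convolution with $\varphi$ is continuous from $C(\Sph)$ to $C^\infty(\Sph)$. Hence $\varphi*f\in\mathcal D$. Finally, $f$ is smooth, so $\varphi*f\to f$ in $\cX$ as the support of $\varphi$ shrinks to the identity. Thus $f\in\mathcal D$.

Choose $f'\in\cC\cap\cX$ so near to $f$ in $\cX$ that $g+f-f'\in\cC$. Then $f+g=f'+(g+f-f')\in\cC$.
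\end{proof}

Now let $(\Omega,\mu)$ be a probability space, and let $x_1,\dots,x_d$ be bounded measurable functions from $\Omega$ to the $m\times m$ matrices. Write
\begin{equation}\label{setup}
\tau(y)=\frac1m\int_\Omega\Tr y(\omega)\,d\mu(\omega),\qquad x_z=\sum_{j=1}^dz_jx_j,\qquad h_z=x_z^*x_z.
\end{equation}
\begin{lem}\label{smooth}
Suppose that $\tau(h_z)=|z|^2$ for all $z\in\C^d$, and let $0<a,b<1$. For $\eps\geq0$ and $u>0$ define
\begin{align*}
\theta_\eps(u,z)&=u\int_0^1\!\!\int_0^1\tau\big(h_ze^{-\eps uvwh_z}\big)\,v^{-b}\,dw\,dv,\\
H_\eps(z)&=\int_0^\infty\big(1-e^{-\theta_\eps(u,z)}\big)\,u^{-1-a}\,du.
\end{align*}
Then $H_\eps\in\cX$ for every $\eps\geq0$. Moreover, $H_0$ is a positive constant on $\Sph$, and $H_\eps\to H_0$ in $\cX$ as $\eps\to0$.
\end{lem}
\begin{proof}
The functions $H_\eps$ are circular because $h_z$ is. Since $\theta_0(u,z)=u|z|^2/(1-b)$, formula \eqref{power} shows that $H_0$ is a positive constant on $\Sph$.

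Fix $\eps_0>0$, and let $(\eps,z)$ range over the compact set $[0,\eps_0]\times\{\frac12\leq|z|\leq2\}$. There $0\leq h_z(\omega)\leq M$ for some constant $M$. Restricting the integral to $v\leq1/u$ gives
\begin{equation}\label{lower}
\theta_\eps(u,z)\geq\frac{e^{-\eps_0M}}{4(1-b)}\,u^b\qquad(u\geq1).
\end{equation}
Let $\partial^\alpha$ denote derivatives in the real coordinates of $z$. For $y\geq0$ we have $\|e^{-yh_z}\|\leq1$, and a first order derivative is given by Duhamel's formula
\[
\partial e^{-yh_z}=-y\int_0^1e^{-syh_z}(\partial h_z)e^{-(1-s)yh_z}\,ds.
\]
By iteration, $|\partial^\alpha\tau(h_ze^{-yh_z})|\leq C_\alpha(1+y)^{|\alpha|}$. Consequently,
\begin{equation}\label{upper}
|\partial^\alpha\theta_\eps(u,z)|\leq C_\alpha'\,u(1+u)^{|\alpha|}\qquad(u>0).
\end{equation}
For $|\alpha|\geq1$, the function $\partial^\alpha e^{-\theta_\eps}$ is $e^{-\theta_\eps}$ times a polynomial without constant term in the derivatives of $\theta_\eps$. Thus \eqref{lower} and \eqref{upper} give, for every $\alpha$ including $\alpha=0$,
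\[
\big|\partial^\alpha\big(1-e^{-\theta_\eps(u,z)}\big)\big|\leq C_\alpha''\min(u,1).
\]
The right side is integrable against $u^{-1-a}du$, and the derivative on the left is jointly continuous in $(\eps,z)$. By dominated convergence, every $\partial^\alpha H_\eps(z)$ exists and is jointly continuous in $(\eps,z)$. The lemma follows.
\end{proof}

The last lemma gives a single proof of the known obstructions for $q>2$ and $p<\infty$. Circular means were used for this purpose in \cite{XZL26}, in the cases where $p\leq2$ or the target is finite dimensional. We write $\mathcal M_r$ for the mean over the circle $|z|=r$ in $\C$.
\begin{lem}\label{flat}
Let $0<p<\infty$ and $A,B\in S_p$ with $A\neq0$. Suppose that $\mathcal M_r\|A+zB\|_p^p=\|A\|_p^p+o(r^2)$ as $r\to0$. Then $\|A+B\|_p^p=\|A\|_p^p+\|B\|_p^p$.
\end{lem}
\begin{proof}
Write $A=\sum_is_i\langle\cdot,\xi_i\rangle\eta_i$ with $s_i=s_i(A)$. For $k\leq\operatorname{rank}A$, let $P_k$ and $Q_k$ be the projections onto the spans of $\xi_1,\dots,\xi_k$ and of $\eta_1,\dots,\eta_k$. On the range of $P_k$ consider the $k\times k$ matrix $X_k(z)=Q_k(A+zB)P_k$ and the operator $Y_k=(I-Q_k)BP_k$. Put
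\[
L_k(z)=\sum_{i\leq k}\log\frac{s_i(A+zB)}{s_i}.
\]
By the min-max principle,
\begin{equation}\label{minmax}
2L_k(z)\geq\log\frac{\det\big(X_k(z)^*X_k(z)+|z|^2Y_k^*Y_k\big)}{|\det X_k(0)|^2}.
\end{equation}
Since $\log|\det X_k(z)|$ is subharmonic, $\mathcal M_rL_k\geq0$ for every $r$. Factoring out $|\det X_k(z)|^2$ in \eqref{minmax} also gives, as $r\to0$,
\begin{equation}\label{second}
2\mathcal M_rL_k\geq r^2\|Y_kX_k(0)^{-1}\|_2^2+o(r^2).
\end{equation}
The inequality $t^p\geq s^p(1+p\log(t/s))$ and summation by parts yield, for $n\leq\operatorname{rank}A$,
\[
\|A+zB\|_p^p\geq\sum_{i\leq n}s_i^p+p\sum_{k<n}(s_k^p-s_{k+1}^p)L_k(z)+ps_n^pL_n(z).
\]
Take means, and let $n$ increase to the rank of $A$. For every $r$ and $k$ we obtain
\begin{equation}\label{means}
\mathcal M_r\|A+zB\|_p^p-\|A\|_p^p\geq p(s_k^p-s_{k+1}^p)\mathcal M_rL_k\geq0.
\end{equation}
So far the hypothesis has not been used.

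If $s_k>s_{k+1}$, then \eqref{second}, \eqref{means} and the hypothesis force $Y_k=0$. The same argument for the adjoints gives $Q_kB(I-P_k)=0$, so $BP_k=Q_kB$. Thus $B$ is block diagonal with respect to the singular subspaces of $A$, and
\[
\|A+zB\|_p^p=|z|^p\|B_0\|_p^p+\sum_j\sigma_j^p\|I+zC_j\|_p^p.
\]
Here the $\sigma_j$ are the distinct nonzero singular values of $A$, the $C_j$ are finite square matrices, and $B_0$ is the block from $\ker A$ to $\ker A^*$. By \eqref{means}, the mean of each summand is at least its value at $0$. A Taylor expansion gives
\[
\mathcal M_r\|I+zC_j\|_p^p=\|I\|_p^p+\tfrac{p^2}4\|C_j\|_2^2\,r^2+o(r^2).
\]
Hence every $C_j$ vanishes, and the conclusion follows.
\end{proof}

\section{Proofs of the theorems}\label{proofs}
\begin{proof}[Proof of Theorem \ref{nocompact}]
Every vector of $\ell_q^m$ lies in an isometric copy of $\ell_q^2$: split its support into two parts, or add a second coordinate if the support is a single point. By the singular value decomposition, the same holds in $S_q^m$. So we may take $X=\ell_q^2$ and write $\Phi(z_1,z_2)=z_1T+z_2S$.

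Suppose that the range contains a nonzero compact operator. After multiplying $T$ and $S$ by unimodular scalars, and interchanging them if necessary, we may assume that $K=cT+S$ is compact for some $0\leq c\leq1$.

\textbf{Case 1:} $q>1$. If $c<1$, put $R=T$. If $c=1$, put $R=(T-S)/2$, which has norm $2^{1/q-1}<1$. In either case $c\|R\|<1$, and $T-R$ and $S+cR$ are multiples of $K$. Lemma \ref{monodromy} with $p=q$ gives $q\in\{1,2\}$, a contradiction.

\textbf{Case 2:} $q=1$. Let $|w|=1$, and choose unit vectors $\xi_n$ with $\|(T+\bar wS)\xi_n\|\to2$. Since $T$ and $S$ are contractions, $\|T\xi_n\|\to1$, and the parallelogram law gives $S\xi_n-wT\xi_n\to0$. Also,
\[
\|T^*T\xi_n-\xi_n\|^2\leq1-\|T\xi_n\|^2\to0.
\]
Therefore $T^*K\xi_n-(c+w)\xi_n\to0$. So the spectrum of the compact operator $T^*K$ contains a circle, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ellipsoid}]
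Suppose that the space embeds into $S_\infty$, and restrict the embedding to two coordinates $j\neq k$. Lemma \ref{monodromy} with $R=0$ and $c=0$ shows that $p_j\in\{1,2\}$. Theorem \ref{nocompact} excludes $p_j=p_k=1$.

Conversely, if all the exponents equal $2$, embed $\C^n$ as a column. Otherwise the ball is $\{(z,w)\in\C\times\C^{n-1}:|z|+|w|^2<1\}$, after a permutation of the coordinates. Regard $w$ as a column and put
\[
\Phi(z,w)=\begin{pmatrix}w^t&z\\0&w\end{pmatrix}:\C^{n-1}\oplus\C\to\C\oplus\C^{n-1}.
\]
Multiplication by unitaries on the left and on the right reduces this matrix to $\left(\begin{smallmatrix}|w|&|z|\\0&|w|\end{smallmatrix}\right)\oplus0$. Its norm is $\frac12\big(|z|+\sqrt{|z|^2+4|w|^2}\big)$, which is less than $1$ exactly when $|z|+|w|^2<1$.
\end{proof}

\begin{rem}
Lemma \ref{monodromy} involves only real combinations of $T$ and $S$. Hence $\ell_q^2(\mathbb R)$ has a real linear isometry into $S_\infty$ only if $q\in\{1,2,\infty\}$. All three values occur, since $\ell_1^2(\mathbb R)$ is isometric to $\ell_\infty^2(\mathbb R)$.
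\end{rem}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $x_1,\dots,x_d$ be a basis of the subspace; we may assume $d\geq2$. Put $\phi(\omega)=\sum_j\|x_j(\omega)\|_q$. Restrict to $\{\phi>0\}$, and replace $\mu$ by $\phi^q\mu$ and $x_j$ by $x_j/\phi$. This preserves the quasi-norm, and it makes $\mu$ finite and the $x_j$ bounded. Multiplying the quasi-norm by a constant does not affect the problem, so we may assume that $\mu$ is a probability measure. We use the notation \eqref{setup}, and change the basis so that $\tau(h_z)=|z|^2$.

Put $a=p/2$ and $b=q/2$, so that $0<a<b<1$. The $p$-th power of the quasi-norm of $x_z$ is a constant multiple of $\tau(h_z^b)^{a/b}$. By homogeneity, it suffices to prove that
\begin{equation}\label{goal}
z\mapsto\tau(h_z^b)^{a/b}\quad\text{belongs to }\cC.
\end{equation}

Let $(t_j)$ and $W$ be as in Subsection \ref{poisson}. Let $\omega_j$ have law $\mu$ and let $i_j$ be uniform on $\{1,\dots,m\}$, all independent of each other and of $(t_j)$. Let $\lambda_j(z)$ be the $i_j$-th largest eigenvalue of $h_z(\omega_j)$. For fixed $z$ these variables are i.i.d., and $\E\psi(\lambda_1(z))=\tau(\psi(h_z))$ for continuous $\psi$. They are bounded by a constant $M$, uniformly in $z\in\Sph$. For an interval $J\subseteq(0,\infty)$ define
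\[
Y(z)=\sum_{j=1}^\infty t_j\lambda_j(z),\qquad F_J(z)=\E\big(Y(z)^a\,\mathbf 1_{\{t_1\in J\}}\big).
\]
By Subsection \ref{poisson},
\begin{equation}\label{total}
F_{(0,\infty)}(z)=\tau(h_z^b)^{a/b}\,\E W^a,\qquad 0<\E W^a<\infty.
\end{equation}

\textbf{Step 1:} \emph{$F_J\in\overline{\cC}$ for every interval $J$.}

Let $Y_N=\sum_{j\leq N}t_j\lambda_j$, and condition on all the $t_j$ and $\omega_j$. For an $m\times m$ matrix $y$, let $\pi_j(y)$ be the operator on $(\C^m)^{\otimes N}$ that acts as $y$ in the $j$-th factor. Let $Tz$ be the block column with entries $\sqrt{t_j}\,\pi_j(x_z(\omega_j))$, $1\leq j\leq N$. Then $T$ is complex linear and
\[
(Tz)^*Tz=\sum_{j\leq N}t_j\pi_j(h_z(\omega_j)).
\]
The eigenvalues of this matrix are the values of $Y_N(z)$ for the $m^N$ choices of $(i_1,\dots,i_N)$. So the conditional expectation of $Y_N(z)^a$ is $m^{-N}\|Tz\|_p^p$. This is an element of $\cC$ with supremum at most $(MW)^a$. It follows that $\E(Y_N^a\mathbf 1_{\{t_1\in J\}})$ is a Bochner integral in $C(\Sph)$ of elements of $\cC$, and hence lies in the closed convex cone $\overline{\cC}$. Finally,
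\[
0\leq Y^a-Y_N^a\leq\Big(M\sum_{j>N}t_j\Big)^a\quad\text{on }\Sph,
\]
and the expectation of the right side tends to $0$ by dominated convergence.

\textbf{Step 2:} \emph{$F_{(0,R]}\in\cX$ for every $0<R<\infty$, and it is an interior point of $\cC\cap\cX$ in $\cX$ when $R$ is small.}

Put $\eps=R^b$. In \eqref{campbell} take $s=R^{b-1}u$ and substitute $t=Rv$. The integral in the exponent becomes
\[
\frac1\eps\int_0^1\tau\big(I-e^{-\eps uvh_z}\big)\,v^{-1-b}\,dv=\theta_\eps(u,z),
\]
with $\theta_\eps$ as in Lemma \ref{smooth}. By \eqref{power} with $a$ in place of $b$,
\[
\kappa_a\,\E\big((R^{b-1}Y(z))^a\,\big|\,t_1\leq R\big)=H_\eps(z).
\]
Since $\{t_1\leq R\}$ has positive probability, $F_{(0,R]}$ is a positive multiple of $H_{R^b}$. The claim now follows from Lemmas \ref{smooth} and \ref{interior}, because positive multiples of interior points of a cone are interior points.

\textbf{Step 3:} \emph{Proof of \eqref{goal}.}

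Fix $R$ so small that $g=F_{(0,R]}$ is an interior point. For $k\geq1$ put
\[
f_k=F_{(kR,(k+1)R]}=F_{(0,(k+1)R]}-F_{(0,kR]}.
\]
By Steps 1 and 2, $f_k\in\overline{\cC}\cap\cX$. Lemma \ref{absorb} gives $f_k+2^{-k}g\in\cC$. Therefore
\[
F_{(0,\infty)}=g+\sum_{k\geq1}f_k=\sum_{k\geq1}(f_k+2^{-k}g)
\]
is a pointwise convergent sum of elements of $\cC$, and so belongs to $\cC$. Together with \eqref{total}, this proves \eqref{goal} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Assume (iii). If $q=p$, then (i) is trivial. If $q=2$, embed the Hilbert space $S_2^m$ into a column. If $p<q<2$, apply Theorem \ref{positive} with a one-point measure space. Thus (iii) implies (i), and (i) implies (ii) by restriction to the diagonal.

Assume (ii). There are $A,B\in S_p$ with $\|z_1A+z_2B\|_p=\|(z_1,z_2)\|_q$ for all $z_1,z_2\in\C$. We may suppose that $q\neq2$.

\textbf{Case 1:} $p=\infty$. The triangle inequality forces $q\geq1$, and Theorem \ref{nocompact} then forces $q=\infty$.

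\textbf{Case 2:} $p<\infty$ and $q>2$. Here $\|A+zB\|_p^p=1+o(|z|^2)$, so Lemma \ref{flat} gives $2^{p/q}=\|A+B\|_p^p=2$. Hence $q=p$.

\textbf{Case 3:} $p<\infty$ and $q<2$. If $p>2$, then Theorem \ref{clarkson} gives $(1+t^q)^{2/q}\leq1+(p-1)t^2$ for all $t>0$, which fails for small $t$. So $p\leq2$, and Theorem \ref{clarkson} gives $2^{p/q}\leq2$. Hence $p\leq q<2$.

In each case (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
The cases $q=p$ and $q=2$ give embeddings as before. By Theorem \ref{class}, it remains to exclude a linear isometry $\Phi:\ell_q\to S_p$ for $0<p<q<2$. We use an argument of Kadec--Pe\l czy\'nski type.

Since $\|\Phi e_j\|_2\leq\|\Phi e_j\|_p=1$, the parallelogram law in $S_2$ provides signs such that $B_N=N^{-1/q}\sum_{j=2}^{N+1}\pm\Phi e_j$ satisfies
\[
\|B_N\|\leq\|B_N\|_2\leq N^{1/2-1/q}\to0,\qquad\|B_N\|_p=1.
\]
Let $A$ have finite rank $k$. Then $s_i(A+B_N)\to s_i(A)$ for $i\leq k$, while $s_i(A+B_N)\geq s_{i+k}(B_N)$ for all $i$. Thus
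\[
\|A+B_N\|_p^p\geq\sum_{i\leq k}s_i(A+B_N)^p+1-2k\|B_N\|^p,
\]
and so $\liminf_N\|A+B_N\|_p^p\geq\|A\|_p^p+1$. By uniform continuity, this inequality extends to every $A\in S_p$. For $A=\Phi e_1$ it reads $2^{p/q}\geq2$, which contradicts $p<q$.
\end{proof}

\begin{rem}
We do not know whether every finite dimensional subspace of the infinite dimensional space $S_q$ embeds isometrically into $S_p$ for $p<q<2$. The proof of Theorem \ref{positive} needs a finite trace, so that with positive probability the Poisson process has no large point. We also do not address the least $n$ for which $S_2^m$ embeds into $S_p^n$.
\end{rem}

\end{document}
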